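# Almost sure limits of full-sample optimal linear prediction for Gaussian time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can the optimal one-step forecast of a stationary Gaussian process be learned from a single path, with an error that tends to zero almost surely? Györfi and Sancetta stated this as an open problem. We show that the answer is no, even for short-memory processes with positive spectral density. We then locate the boundary of what can be learned. Let $\Delta_k$ be the excess risk of the best predictor with $k$ lags. For spectral densities bounded away from zero and infinity with $\limsup_k\Delta_k\log k\le L$, the minimax value of the almost sure upper limit of the forecast error is exactly $\sqrt{2L}$. A Yule–Walker predictor of order $n^{1-o(1)}$ attains it. The threshold $\Delta_k=o(1/\log k)$ for strong consistency persists under long memory and spectral zeros. Under short memory the threshold becomes $\Delta_k=o(1/\log\log k)$, and a thresholded full-sample predictor attains it.

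## I. Introduction

Forecasting a stationary series from its own past is a basic task in statistics and signal processing. Let $X_i$, $i\in\mathbb Z$, be a mean-zero stationary Gaussian process with autocovariances $\gamma_j$. Put $\Gamma_k=(\gamma_{i-j})_{i,j\le k}$, $\boldsymbol\gamma_k=(\gamma_1,\dots,\gamma_k)^\top$ and $Z_{n,k}=(X_n,\dots,X_{n-k+1})^\top$. The optimal forecast is
$$
X^*_{n+1}=\mathbb E(X_{n+1}\mid X_1,\dots,X_n)=\theta_n^\top Z_{n,n},\qquad \theta_k=\Gamma_k^{-1}\boldsymbol\gamma_k .
$$
Its coefficient vector is a linear functional of a precision matrix whose dimension equals the sample size.

McMurry and Politis [2] estimated $\theta_n$ by tapering the sample autocovariances. Chen [3] proposed a sparse estimator of Dantzig type. Chen, Xu and Wu [1] proved that this estimator is ratio consistent in probability for short- and long-memory linear processes, under sparsity and a bound on $\Gamma_n^{-1}$. Their criterion evaluates the fitted coefficients on an independent copy of the series. Mean squared errors on the observed path were studied in [4], [5], for autoregressions of order at most $\sqrt n$.

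A forecaster, however, issues all forecasts along one path. Define a *predictor* to be a sequence of Borel functions $\hat X_{n+1}$ of $(X_1,\dots,X_n)$. Call it *strongly consistent* if
$$
e_n:=|\hat X_{n+1}-X^*_{n+1}|\to0\quad\text{almost surely}.
$$
Cover [6] asked whether one predictor can be strongly consistent for all stationary ergodic binary processes. Bailey [7] and Ryabko [8] showed that none is. Convergence in probability [9] and in the Cesàro sense [10] is attainable in great generality.

The binary counterexamples do not apply to Gaussian processes, whose optimal forecast is linear. For these, Schäfer [11] proved strong consistency under short memory and invertibility, provided that the squared autoregressive coefficients beyond the fitted order sum to $O(\log^{-r}n)$ for some $r>1$. Györfi and Sancetta [12] gave further partial results and posed the general problem: is some predictor strongly consistent for every stationary ergodic Gaussian process? We know of no earlier solution.

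In this paper we answer the question in the negative. We also determine the exact almost sure minimax error for logarithmically decaying excess risk, and sharp thresholds for strong consistency under short and long memory.

The lower bounds use three known devices. Building a counterexample in stages goes back to [7], [8]. Comparison with an erasure channel is standard in information theory [13]. The first-alarm argument in Lemma III.2 comes from change detection [14].

### A. Method and key assumptions

Let $\breve\gamma_j=n^{-1}\sum_{t=1}^{n-j}X_tX_{t+j}$. The *Yule–Walker predictor of order $k$* is
$$
\hat X_{n+1}=\breve\theta_k^\top Z_{n,k},\qquad \breve\theta_k=\breve\Gamma_k^{-1}\breve{\boldsymbol\gamma}_k . \tag{1}
$$

Our second predictor uses the full sample, as in [1]–[3], and thresholds the autocovariances, as in [15]. Its threshold depends on the number of products available at each lag. Let $J=\lceil\log^{12}n\rceil$, $t_j=(n-j)^{-1/4}$ and $S_t(x)=\operatorname{sign}(x)(|x|-t)_+$. Set
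$$
\hat\gamma_j=S_{t_j}\Big(\frac{n\breve\gamma_j}{n-j}\Big)\ \ (0\le j\le n-J),\qquad \hat\gamma_j=0\ \ (j>n-J).
$$
The *thresholded predictor* is
$$
\hat X_{n+1}=\hat\theta^\top Z_{n,n},\qquad \hat\theta=\hat\Gamma_n^{-1}\hat{\boldsymbol\gamma}_n, \tag{2}
$$
with $\hat\theta=0$ if $\hat\Gamma_n$ is singular.

Write $\int$ for the average over $[-\pi,\pi]$. Let $f$ be the spectral density, normalized by $\gamma_j=\int e^{ij\omega}f$. We consider three increasingly weak dependence conditions.

- **SM** (short memory): $\sum_j|\gamma_j|<\infty$ and $\min f>0$.
- **BS** (bounded spectrum): $f$ is bounded away from zero and infinity.
- **LM$_\delta$** (long memory allowed): $\int(f^{1+\delta}+f^{-\delta})<\infty$, where $0<\delta\le1$.

The last condition permits integrable power-law poles and zeros of any finite order, for $\delta$ small enough.

Let $\sigma_k^2=\mathbb E(X_{k+1}-\theta_k^\top Z_{k,k})^2$. By Kolmogorov's formula, $\sigma_k^2$ decreases to $\sigma^2=\exp\int\log f$. We measure the predictive value of the remote past by
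$$
\Delta_k=\sigma_k^2-\sigma^2 .
$$
An *envelope* is a positive, nonincreasing, regularly varying function $\ell$ with $\ell(x)\to0$ as $x\to\infty$. Examples are $Lx^{-r}$ and $L/\log x$. A process *has envelope $\ell$* if
$$
\limsup_{k\to\infty}\Delta_k/\ell(\log k)\le1 .
$$

## II. Main results

We first give the impossibility theorem and the almost sure rates. We then apply the rates to the linear processes of [1]. Every process below is mean-zero, stationary and Gaussian.

For a vector $u$, let $|u|_q$ be its $\ell^q$ norm, $|u|=|u|_2$ and $\tilde u(\omega)=\sum_ju_je^{ij\omega}$. For a matrix, $\rho(\cdot)$, $|\cdot|_F$ and $|\cdot|_{L^1}$ denote the spectral, Frobenius and maximum column sum norms. For a function $g$, let $\|g\|_q=(\int|g|^q)^{1/q}$, and let $T_k(g)$ be the $k\times k$ Toeplitz matrix of its Fourier coefficients. The law of the process with spectral density $f$ is $\mathbb P_f$. Constants $C,c>0$ may change from line to line.

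### A. Almost sure rates for the optimal forecast

**Theorem II.1 (No universal predictor).** *Fix any predictor and positive numbers $b_n$.*

*(i) If $b_n=o(\sqrt{\log n})$, there is a process with continuous positive spectral density for which $\limsup_n e_n/b_n=\infty$ almost surely.*

*(ii) If $b_n=o(\sqrt{\log\log n})$, the process can be chosen to satisfy SM.*

A Gaussian process with a spectral density is ergodic. Thus $b_n=1$ settles the problem of [12]. The zero forecast always has error $O(\sqrt{\log n})$ almost surely, and by (i) no predictor can guarantee any prescribed smaller order.

**Theorem II.2 (Bounded spectrum).** *(i) Assume BS and $1\le k_n\le n/\log^3n$ for large $n$. Then the predictor (1) of order $k_n$ satisfies, almost surely,*
$$
e_n\le(1+o(1))\sqrt{2(\sigma_{k_n}^2-\sigma_n^2)\log n}+O\Big(\sqrt{k_n\log^3n/n}\Big). \tag{3}
$$
*In particular, take $k_n=\lceil ne^{-\sqrt{\log n}}\rceil$. For every envelope $\ell$ and every BS process with that envelope,*
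$$
\limsup_{n\to\infty}\frac{e_n}{\sqrt{2\ell(\log n)\log n}}\le1\quad\text{almost surely}. \tag{4}
$$

*(ii) For every predictor, every envelope $\ell$ and every $\kappa<1$, there is a process with continuous positive spectral density and envelope $\ell$ for which the upper limit in (4) is almost surely at least $\kappa$.*

For $\ell(x)=L/x$, the minimax value of $\limsup_ne_n$ is therefore exactly $\sqrt{2L}$. The predictor attaining it does not depend on $L$.

**Theorem II.3 (Short memory).** *(i) Assume SM. Then the predictor (2) satisfies, almost surely,*
$$
e_n=O\Big(\sqrt{\Delta_{\lfloor n^{1/3}\rfloor}\log\log n}+1/\log n\Big).
$$

*(ii) For every predictor and every envelope $\ell$, there is an SM process with envelope $\ell$ for which*
$$
\limsup_{n\to\infty}\frac{e_n}{\sqrt{\ell(\log n)\log\log n}}\ge\frac13\quad\text{almost surely}.
$$

**Theorem II.4 (Long memory).** *Assume LM$_\delta$ and $1\le k_n\le n^{\delta^2/24}$. Then the predictor (1) of order $k_n$ satisfies, almost surely,*
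$$
e_n\le(1+o(1))\sqrt{2\Delta_{k_n}\log n}+O(n^{-\delta/9}).
$$

The upper and lower bounds combine into exact criteria.

**Proposition II.5.** *Fix an envelope $\ell$ and a class in Table I. Some predictor is strongly consistent for all processes in that class with envelope $\ell$ if and only if the criterion in the table holds.*

**Table I.** Thresholds for strong consistency.

| Class | Criterion | Corresponding decay of $\Delta_k$ | Predictor |
|---|---|---|---|
| SM | $\ell(x)\log x\to0$ | $o(1/\log\log k)$ | (2) |
| BS | $x\ell(x)\to0$ | $o(1/\log k)$ | (1), order $\lceil ne^{-\sqrt{\log n}}\rceil$ |
| LM$_\delta$ | $x\ell(x)\to0$ | $o(1/\log k)$ | (1), order $\lfloor n^{\delta^2/24}\rfloor$ |

The two thresholds come from different obstructions. Under BS, an excess risk $\varepsilon$ can be spread over $N$ lags that cannot be learned from $O(N)$ observations. The largest of the resulting $N$ errors is about $\sqrt{2\varepsilon\log N}$. Under SM, the hard case is a single autocovariance at an unknown lag of order $N$. It stays undetected for about $\log N$ steps, which produces an error of order $\sqrt{\varepsilon\log\log N}$.

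*Remark 1.* Ratio consistency in the sense of [1] does not imply strong consistency. Under BS, Lemma IV.2(i) shows that the coefficients $\breve\theta_k$ have risk $\sigma_k^2+O(k\log n/n)$ almost surely. The predictor used in (4) is therefore ratio consistent for every counterexample in Theorem II.1.

*Remark 2.* Our positive results require at least LM$_\delta$. We have not determined whether $\Delta_k=o(1/\log k)$ suffices without any spectral condition. The constant in Theorem II.3(ii) is not claimed to be sharp.

### B. Linear processes with long memory

Consider the prediction model of [1] with standard normal innovations:
$$
X_i=\sum_{m\ge0}a_m\xi_{i-m},\qquad |a_m|\le C_0(1\vee m)^{-\beta},\quad \beta>1/2. \tag{5}
$$

**Proposition II.6.** *Assume (5) and $\int f^{-\delta}<\infty$ for some $\delta>0$. Then $\Delta_k=O(k^{-c})$ for some $c>0$, and the predictor (1) of order $\lceil e^{\sqrt{\log n}}\rceil$ is strongly consistent.*

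No sparsity of $\theta_n$ is needed, and the predictor uses neither $\beta$ nor $\delta$.

## III. Proofs

We repeatedly use the inequalities
$$
\rho(T_k(g))\le\|g\|_\infty,\qquad |T_k(g)u|\le\|g\|_2\|\tilde u\|_\infty . \tag{6}
$$
If $\Gamma\theta=\boldsymbol\gamma$ and $\Gamma'\theta'=\boldsymbol\gamma'$, then
$$
\theta-\theta'=\Gamma^{-1}\{\boldsymbol\gamma-\boldsymbol\gamma'-(\Gamma-\Gamma')\theta'\}. \tag{7}
$$
By Bernstein's inequality, the supremum of a trigonometric polynomial of degree at most $n$ is at most twice its maximum over $8n$ equally spaced points. We call these points *the grid*. The remaining tools are collected in Section IV.

### A. Proof of the upper bounds

In this subsection constants may depend on $f$, and $n$ is large.

For $k\le n$, the variable $X^*_{n+1}-\theta_k^\top Z_{n,k}$ is centered Gaussian with variance $\sigma_k^2-\sigma_n^2\le\Delta_k$. By the Borel–Cantelli lemma, almost surely
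$$
|X^*_{n+1}-\theta_{k_n}^\top Z_{n,k_n}|\le(1+o(1))\sqrt{2(\sigma_{k_n}^2-\sigma_n^2)\log n}. \tag{8}
$$
It remains to bound the estimation error of (1).

For $x\in\mathbb R^n$, let $I_x=|\tilde x|^2/n$ be the periodogram and $Z(x)=(x_n,\dots,x_{n-k+1})^\top$. With $X=(X_1,\dots,X_n)^\top$ we have $\breve\Gamma_k=T_k(I_X)$. Let $\psi=(1,-\theta_k^\top)^\top$, indexed by $0,\dots,k$. Let $r(x)$ consist of the last $k$ coordinates of $T_{k+1}(I_x-f)\psi$, and put $v(x)=T_k(I_x)^{-1}Z(x)$. By (7),
$$
(\breve\theta_k-\theta_k)^\top Z_{n,k}=F(X),\qquad F(x)=r(x)^\top v(x). \tag{9}
$$

**Proof of Theorem II.2(i).** Applying the Cauchy–Schwarz inequality to (9) would require $k\ll\sqrt n$. We use instead that $v$ and $F$ are odd functions of $x$.

Let $K$ be the set of $x$ satisfying
$$
\|\tilde x\|_\infty\le C\sqrt{n\log n},\quad |Z(x)|\le C\sqrt{k\log n},\quad \rho(T_{k+1}(I_x-f))\le C\sqrt{k\log n/n}.
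$$
This set is symmetric. Gaussian tail bounds, the grid and Lemma IV.2(i) give $\mathbb P(X\notin K)\le Cn^{-3}$. For $x,y\in K$,
$$
\rho(T_k(I_x)^{-1})\le C,\qquad \|I_x-I_y\|_2\le C\sqrt{\log n/n}\,|x-y|. \tag{10}
$$

Let $K(M)=\{x\in K:\|\widetilde{v(x)}\|_\infty\le M\}$. Since $\|\tilde v\|_\infty\le\sqrt k|v|$, we have $K=K(Cn)$. By (6), (7) and (10), for $x,y\in K(M)$,
$$
|v(x)-v(y)|\le C\big(1+M\sqrt{\log n/n}\big)|x-y|. \tag{11}
$$
At each grid point, the real and imaginary parts of $\widetilde{v(x)}$ are odd in $x$. Their Lipschitz constants on $K(M)$ are at most $\sqrt k$ times the constant in (11). By Lemma IV.1, outside an event of probability $n^{-3}$, $X\in K(M)$ implies $X\in K(M')$, where
$$
M'=C\sqrt{k\log n}\big(1+M\sqrt{\log n/n}\big)\le C\sqrt{k\log n}+M/2 .
$$
The last step uses $k\le n/\log^3n$. After $O(\log n)$ iterations we obtain $X\in K(M_*)$, with $M_*=C\sqrt{k\log n}$, except with probability $O(n^{-3}\log n)$.

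On $K(M_*)$ the map $v$ is $C$-Lipschitz by (11). Also $|\psi|^2\le\sigma_k^2/\inf f\le C$, so $|r(x)|\le C\sqrt{k\log n/n}$. For $x,y\in K(M_*)$, (6) and (10) give
$$
\begin{aligned}
|F(x)-F(y)|&\le|r(x)|\,|v(x)-v(y)|+|\psi|\,\|I_x-I_y\|_2M_*\\
&\le C\sqrt{k/n}\,(\log n)\,|x-y|.
\end{aligned}
$$
A final application of Lemma IV.1 gives $|F(X)|\le C\sqrt{k\log^3n/n}$ outside events with summable probabilities. Together with (8), this proves (3).

For the stated $k_n$ we have $\log k_n\sim\log n$, hence $\ell(\log k_n)\sim\ell(\log n)$. The last term of (3) is smaller than every power of $1/\log n$. This proves (4). ∎

**Proof of Theorem II.4.** By Lemma IV.2(iii), $\rho(\Gamma_{k+1}^{-1})\le Ck^{1/\delta}$, and hence $|\psi|\le Ck^{1/(2\delta)}$. The same lemma shows that almost surely, for large $n$,
$$
\rho(T_{k+1}(I_X-f))\le Ckn^{-\delta/4}\log n=o(k^{-1/\delta}).
$$
Thus $\rho(\breve\Gamma_k^{-1})\le Ck^{1/\delta}$. Since eventually $|Z_{n,k}|\le C\sqrt{k\log n}$, (9) yields
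$$
|F(X)|\le Ck^{3/\delta}n^{-\delta/4}\log^{3/2}n=O(n^{-\delta/9}).
$$
Now apply (8). ∎

**Proof of Theorem II.3(i).** We compare (2) with a deterministic predictor. Put $\bar\gamma_j=S_{t_j}(\gamma_j)$ for $j\le n-J$ and $\bar\gamma_j=0$ otherwise. Let $\bar\theta=\bar\Gamma_n^{-1}\bar{\boldsymbol\gamma}_n$ and $w_n=\sum_{n-J<j\le n}\gamma_j^2$. Since $t_j\le\log^{-3}n$ for $j\le n-J$,
$$
\sum_{j=0}^n|\bar\gamma_j-\gamma_j|\to0,\qquad \sum_{j=0}^n(\bar\gamma_j-\gamma_j)^2\le C\log^{-3}n+w_n. \tag{12}
$$

By Lemma IV.2(ii), almost surely for large $n$ and all $j\le n-J$,
$$
\Big|\frac{n\breve\gamma_j}{n-j}-\gamma_j\Big|\le C\sqrt{\log n}\,t_j^2\le t_j/2 .
$$
If $|\gamma_j|<t_j/2$, then $\hat\gamma_j=\bar\gamma_j=0$. Otherwise $|\hat\gamma_j-\bar\gamma_j|\le C\sqrt{\log n}\,t_j|\gamma_j|$, because $S_t$ is a contraction. Hence
$$
\sum_{j=0}^n|\hat\gamma_j-\bar\gamma_j|\le C\log^{-5/2}n. \tag{13}
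$$

Baxter's theorem [16] states that SM implies $\sup_n|\Gamma_n^{-1}|_{L^1}<\infty$. By (12) and (13), $\bar\Gamma_n^{-1}$ and $\hat\Gamma_n^{-1}$ eventually exist and are bounded in the same norm. By symmetry they are bounded in spectral norm too. In particular $|\theta_n|_1+|\bar\theta|_1\le C$. Identity (7) and Young's convolution inequality now give
$$
|\hat\theta-\bar\theta|_1\le C\log^{-5/2}n,\qquad |\bar\theta-\theta_n|^2\le C(\log^{-3}n+w_n).
$$
Since $\max_{t\le n}|X_t|=O(\sqrt{\log n})$ almost surely, the first difference contributes $O(\log^{-2}n)$ to $e_n$.

The remaining error $W_n=(\bar\theta-\theta_n)^\top Z_{n,n}$ is centered Gaussian with variance at most $C_1(\log^{-3}n+w_n)$. Put $x_n^2=60C_1(\log^{-2}n+w_n\log\log n)$. If $w_n\le\log^{-3}n$, then $\mathbb P(|W_n|>x_n)\le2n^{-15}$. Otherwise
$$
\mathbb P(|W_n|>x_n)\le2\log^{-15}n\le2w_n\log^{-12}n .
$$
Each $\gamma_j^2$ occurs in $O(\log^{12}j)$ of the sums $w_n$, all with $n\ge j$. Therefore $\sum_nw_n\log^{-12}n<\infty$, and $|W_n|\le x_n$ eventually, almost surely. Finally, Lemma IV.5 gives $w_n\le C(\Delta_{\lfloor n^{1/3}\rfloor}+n^{-1})$. ∎

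### B. Proof of the lower bounds

In this subsection constants are absolute. Fix a predictor, a sufficiently small $\eta>0$, and positive numbers $\varepsilon=\varepsilon_N\to0$. Limits are taken as $N\to\infty$. Each of the next two lemmas forces one large error by a small change of the spectral density.

**Lemma III.1.** *Let $A_0$ be a finite real sequence, indexed by nonnegative lags, with $\|\tilde A_0-1\|_\infty\le\eta$. Let $f_0=1+|\tilde A_0|^2$. For large $N$ there is a real sequence $A$, supported on $[0,2N]$, such that $f=1+|\tilde A|^2$ satisfies*
$$
\|\tilde A-\tilde A_0\|_\infty\le C\sqrt{\varepsilon/\eta},\qquad \|f-f_0\|_2\le(2+C\eta)\sqrt\varepsilon,
$$
*and*
$$
\mathbb P_f\Big(\max_{2N\le n<3N}e_n>(1-C\sqrt\eta)\sqrt{2\varepsilon\log N}\Big)\to1 .
$$

*Proof.* **Step 1: a random perturbation.** Let $R=\lfloor N/8\rfloor$. For $1\le r\le R$, define a sequence $B_r$ supported on $(N,2N)$ by
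$$
B_{r,N+l}=N^{-1/2}\Big\{\sin\frac{4r\pi l}{N}-\sin\frac{(4r+2)\pi l}{N}\Big\},\qquad 0<l<N .
$$
These sequences are orthonormal, by orthogonality of the discrete sine basis.

The expression in braces equals $-2\sin(\pi l/N)\cos((4r+1)\pi l/N)$. The window $\sin(\pi l/N)\mathbf 1\{0<l<N\}$ has second differences of total size $O(1/N)$. Its transform is therefore at most $CN(1+N|\omega|)^{-2}$ on $[-\pi,\pi]$. Consequently
$$
\Big\|\sum_r|\tilde B_r|\Big\|_\infty\le C\sqrt N,\qquad \|\tilde B_r\|_1\le C/\sqrt N. \tag{14}
$$

Put $s=\sqrt{2\varepsilon/R}$, and write $c_g=s\sum_rg_rB_r$ for $g\in\mathbb R^R$. Let $g$ be standard normal, and set
$$
\bar g_r=g_r\mathbf 1\{|g_r|\le\eta^{-1/2}\},\qquad c=c_{\bar g},\qquad A=A_0+c .
$$
By (14), $\|\tilde c\|_\infty\le C\sqrt{\varepsilon/\eta}$. For large $N$ this gives $\|f-f_0\|_\infty\le C\sqrt{\varepsilon/\eta}$ and $\|f-2\|_\infty\le C\eta$.

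By the law of large numbers, with probability tending to one,
$$
|c|^2\le2(1+\eta)\varepsilon,\qquad |c-c_g|^2\le C\eta\varepsilon. \tag{15}
$$
On this event $\|f-f_0-2\operatorname{Re}\tilde c\|_2\le C\eta\sqrt\varepsilon$. Since $\|2\operatorname{Re}\tilde c\|_2^2=2|c|^2$, the asserted bound on $\|f-f_0\|_2$ follows.

**Step 2: linearizing the optimal forecast.** Given $g$, let $X$ have spectral density $f$. Let $2N\le n<3N$, and let $\theta_n^0$ be the coefficient vector under $f_0$. We have $|\theta_n^0|\le C\|f_0-2\|_2\le C\eta$ and $\rho(\Gamma_n^{-1}-\mathrm{Id}/2)\le C\eta$. On (15), relations (6) and (7) therefore give
$$
|\theta_n-\theta_n^0-c_g/2|\le C\sqrt{\eta\varepsilon}.
$$
Define $u_n\in\mathbb R^R$ by $u_{n,r}=\sum_jB_{r,j}X_{n+1-j}$. Conditionally on $g$, apply a Gaussian union bound. With probability tending to one,
$$
\max_{2N\le n<3N}\Big|X^*_{n+1}-\theta_n^{0\top}Z_{n,n}-\frac s2g^\top u_n\Big|\le C\sqrt{\eta\varepsilon\log N}. \tag{16}
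$$

**Step 3: the data reveal few coordinates of $g$.** Realize $X=A*\xi+\zeta$, where $\xi$ and $\zeta$ are standard Gaussian white noises, independent of each other and of $g$. Restrict to times $1,\dots,3N$, and let $\phi_r\in\mathbb R^{3N}$ be the restriction of $B_r*\xi$. Put $\Xi(\omega)=\sum_{|t|<2N}\xi_te^{it\omega}$.

For $y\in\mathbb R^R$, Parseval's identity, the Cauchy–Schwarz inequality and (14) give
$$
\Big|\sum_ry_r\phi_r\Big|^2\le\int\Big|\sum_ry_r\tilde B_r\Big|^2|\Xi|^2\le\sum_r\Lambda_ry_r^2,
\qquad \Lambda_r=C\sqrt N\int|\tilde B_r||\Xi|^2 .
$$
Moreover $\mathbb E\Lambda_r\le CN$.

The matrix with columns $\phi_r/\sqrt{\Lambda_r}$ is thus a contraction. Given $\xi$, we may therefore generate $\zeta$ as $\sum_r\nu_r\phi_r/\sqrt{\Lambda_r}+\zeta'$. Here $\nu$ is standard normal, $\zeta'$ is Gaussian with the complementary covariance, and $\nu,\zeta',g$ are conditionally independent. Then
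$$
X=A_0*\xi+\sum_rY_r\frac{\phi_r}{\sqrt{\Lambda_r}}+\zeta',\qquad Y_r=s\sqrt{\Lambda_r}\,\bar g_r+\nu_r .
$$

Let $\varphi$ be the standard normal density and $\mu_r=s\sqrt{\Lambda_r/\eta}$. Whatever the value of $g_r$, the conditional density of $Y_r$ is at least $\varphi(|y|+\mu_r)$. This function has integral $1-q_r$, with $q_r\le\mu_r$.

Given $\xi$, we may hence generate each $Y_r$ using a coin that is independent of $g$, $\zeta'$ and the other coins. With probability $1-q_r$, draw $Y_r$ from the normalized lower bound, without using $g_r$. Otherwise draw it from the normalized remainder. Let $E$ be the set of indices with the first outcome, and put
$$
\mathcal G=\sigma\big(\xi,\zeta',Y,E,(g_r)_{r\notin E}\big).
$$
The data are $\mathcal G$-measurable. Given $\mathcal G$, the variables $(g_r)_{r\in E}$ are independent standard normal. Finally,
$$
\mathbb E|E^c|\le\sum_r\mathbb E\mu_r\le CR\sqrt{\varepsilon/\eta}=o(R).
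$$

**Step 4: the largest error.** Let $g'$ be a standard normal vector independent of everything else. Anderson's inequality [17] states that shifting a centered Gaussian vector cannot increase the probability of a symmetric convex set. Applied conditionally on $\mathcal G$, it gives for every $x$
$$
\mathbb P\Big(\max_n\Big|\hat X_{n+1}-\theta_n^{0\top}Z_{n,n}-\frac s2g^\top u_n\Big|\le x\Big)
\le\mathbb P\Big(\max_n\Big|\frac s2\sum_{r\in E}g_r'u_{n,r}\Big|\le x\Big), \tag{17}
$$
where the maxima run over $2N\le n<3N$.

First sum over all $r$. Given $(g,g')$, the sequence $\frac s2g'^\top u_n$ is stationary Gaussian with spectral density $|\tilde c_{g'}|^2f/4$. With probability tending to one, its variance is at least $(1-C\eta)\varepsilon$ and, by (14), its spectral density is at most $C\varepsilon\log N$. By Lemma IV.3, its maximum modulus exceeds $(1-C\eta)\sqrt{2\varepsilon\log N}$ with probability tending to one.

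Next consider the indices outside $E$. Given $g$, the vector $u_n$ is centered Gaussian with covariance at most $3\,\mathrm{Id}$. Gaussian concentration gives $\max_n|u_n|_4\le CR^{1/4}$ with probability tending to one. On that event,
$$
\max_n\sum_{r\notin E}u_{n,r}^2\le C\sqrt{R|E^c|}=o_{\mathbb P}(R).
$$
A union bound conditional on $\mathcal G$ shows that these indices contribute $o_{\mathbb P}(\sqrt{\varepsilon\log N})$, uniformly in $n$.

By (16) and (17), the asserted lower bound on $\max_ne_n$ holds with joint probability tending to one. By Fubini's theorem, we can fix for each $N$ a value of $g$ satisfying (15) so that the conditional probability also tends to one. ∎

**Lemma III.2.** *Let $f_0$ be an even trigonometric polynomial with $\|f_0-2\|_\infty\le\eta$, and let $h=\sqrt{2\varepsilon}$. There is an integer $N'\in[N,2N]$ such that $f=f_0+2h\cos(N'\omega)$ satisfies $\|f-f_0\|_2=2\sqrt\varepsilon$ and*
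$$
\mathbb P_f\Big(\max_{N\le n<3N}e_n>\tfrac12\sqrt{\varepsilon\log\log N}\Big)\to1 .
$$

*Proof.* Put $x=\frac12\sqrt{\varepsilon\log\log N}$ and $m=\lfloor\log N\rfloor$. A superscript $0$ refers to $f_0$. Let $\tau$ be the first $n\ge N$ for which $|\hat X_{n+1}-\theta_n^{0\top}Z_{n,n}|>x$.

The interval $[N,2N)$ contains $\lfloor N/m\rfloor$ disjoint blocks of length $m$. So for some block the event $H=\{N'\le\tau<N'+m\}$ has $\mathbb P_{f_0}(H)\le2m/N$. Fix this $N'$.

The event $H$ depends only on the first $N'+m$ observations. Their covariance matrices $\Gamma$ and $\Gamma^0$ differ by $h$ in $2m$ entries. Thus $M=(\Gamma^0)^{-1/2}(\Gamma-\Gamma^0)(\Gamma^0)^{-1/2}$ satisfies $\rho(M)\le1/2$ and $|M|_F^2\le Cm\varepsilon$. Under $f_0$, the likelihood ratio has second moment
$$
\det(\mathrm{Id}-M^2)^{-1/2}\le e^{Cm\varepsilon}=N^{o(1)}.
$$
By the Cauchy–Schwarz inequality, $\mathbb P_f(H)\to0$.

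For $n<N'$ we have $\theta_n=\theta_n^0$. Hence $\tau<N'$ implies $e_\tau>x$.

For $N'\le n<N'+m$, (6) and (7) show that $\theta_n-\theta_n^0$ is within Euclidean distance $C\eta h$ of $h/2$ times the $N'$-th unit vector. Therefore
$$
X^*_{n+1}-\theta_n^{0\top}Z_{n,n}=\frac h2X_{n+1-N'}+V_n,
$$
where $V_n$ is centered Gaussian with standard deviation at most $C\eta\sqrt\varepsilon$. Apply Lemma IV.3 to the first term and a union bound to the second. With probability tending to one, the left side exceeds $(1-C\eta)\sqrt{2\varepsilon\log m}>2x$ in modulus for some $n$ in the block. If also $\tau\ge N'+m$, then $e_n>x$ at that time. ∎

**Proof of Theorems II.1, II.2(ii) and II.3(ii).** Start from $f_0=2$ and apply one of the two lemmas repeatedly, at scales $N_1<N_2<\cdots$. This produces densities $f_j$ of degree at most $2N_j$. Let $p_j(f)$ be the probability of the large-error event at scale $N_j$, with both the law and the optimal forecasts computed from $f$. Take $N_j$ so large that $p_j(f_j)>1-2^{-j}$.

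The function $p_j$ is lower semicontinuous in the uniform norm. Indeed, the law of the first $3N_j$ observations is continuous in total variation, the coefficients $\theta_n$ are continuous, and the event is defined by a strict inequality. Hence $p_j>1-2^{-j}$ on a uniform neighborhood of $f_j$.

The perturbations in both lemmas tend to zero uniformly. We may therefore choose the later scales so large that $f_j$ converges uniformly to a limit $f$ lying in all these neighborhoods. We also require:

- $\varepsilon_{N_{j+1}}\le\eta^2\varepsilon_{N_j}$;
- the uniform norms of the increments of $\tilde A$ (for Lemma III.1), or of $f$ (for Lemma III.2), sum to at most $\eta$.

The second requirement preserves the hypothesis of the lemma at every stage. The limit $f$ is continuous, with $\|f-2\|_\infty\le C\eta$. When Lemma III.2 is used, $f$ also satisfies SM. By the Borel–Cantelli lemma, $\mathbb P_f$-almost surely the large-error event occurs at all but finitely many scales.

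For Theorem II.1(i), use Lemma III.1 with $\varepsilon_N=\sup_{n\ge N}b_n/\sqrt{\log n}$. At the error times, $e_n/b_n\ge c\,\varepsilon_{N_j}^{-1/2}\to\infty$. For part (ii), use Lemma III.2 with $\varepsilon_N=\sup_{n\ge N}b_n/\sqrt{\log\log n}$.

For the other two statements, take $\varepsilon_N=\ell(\log N)$. We must bound $\Delta_k$ for the limit $f$. Let $K_j=2N_j\lceil\log N_j\rceil$. For $K_j\le k<K_{j+1}$, put
$$
r=\lfloor k/(2N_j)\rfloor,\qquad q=\frac12\sum_{i<r}(1-f_j/2)^i .
$$
Then $q$ has degree at most $k$ and $\|q-1/2\|_\infty\le C\eta$. Considering $k\le N_j^2$ and $k>N_j^2$ separately shows that $r\ge\frac12\log k$ for large $j$. The function
$$
u=fq-1=q(f-f_j)-(1-f_j/2)^r
$$
therefore satisfies
$$
\|u\|_\infty\le C\eta,\qquad \|u\|_2\le(1+C\eta)\sqrt{\varepsilon_{N_{j+1}}}+1/k .
$$
Since $\log K_{j+1}\sim\log N_{j+1}$ and $\ell$ is nonincreasing, $\varepsilon_{N_{j+1}}\le(1+o(1))\ell(\log k)$. By Lemma IV.4(i),
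$$
\log\frac{\sigma_k^2}{\sigma^2}\le\int\{u-\log(1+u)\}\le\Big(\frac12+C\eta\Big)\|u\|_2^2 .
$$
As $\sigma^2\le2+C\eta$, we conclude that $\limsup_k\Delta_k/\ell(\log k)\le1+C\eta$.

Run the construction with $\ell/(1+C\eta)$ in place of $\ell$. The limit process then has envelope $\ell$. Since $\ell(\log n)\sim\ell(\log N)$ uniformly for $N\le n\le3N$, taking $\eta$ small proves both statements. ∎

### C. Proofs of Propositions II.5 and II.6

**Proof of Proposition II.5.** Sufficiency follows from Theorems II.2(i), II.3(i) and II.4.

If the criterion fails, then $\ell(\log N)\log N$, respectively $\ell(\log N)\log\log N$, is bounded away from zero on an infinite set of integers $N$. The preceding construction only requires each $N_j$ to be large enough, so we may take every $N_j$ in this set. Then $\limsup_ne_n>0$ almost surely. The BS counterexample also satisfies LM$_\delta$. ∎

**Proof of Proposition II.6.** We may assume $\beta<1$. The sequence $(a_m)$ is $r$-summable for some $r<2$. By the Hausdorff–Young inequality, $f=|\tilde a|^2$ has an integrable power greater than one. Thus LM$_\delta$ holds after decreasing $\delta$.

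Let $f_m=|\sum_{j\le m}a_je^{ij\omega}|^2$, $\lambda=m^{(1-2\beta)/4}$ and $g=f_m+\lambda$. Then $\|f-f_m\|_1\le C\lambda^2$ and $\lambda\le g\le Cm$. Lemma IV.4(ii) with $m^2$ terms gives a positive $q$ of degree at most $m^3$ with $1-e^{-cm^{3/4}}\le gq\le1$. Hence $\int fq\le\int f/g\le1+C\lambda$. Moreover
$$
\log\frac gf\le\frac{|f-f_m|}{\lambda}+\log\Big(1+\frac\lambda f\Big)\le\frac{|f-f_m|}{\lambda}+C\Big(\frac\lambda f\Big)^\delta ,
$$
so $-\int\log(fq)\le C\lambda^\delta$. Lemma IV.4(i) gives $\Delta_{m^3}\le C\lambda^\delta$. By monotonicity $\Delta_k=O(k^{-c})$, and Theorem II.4 applies. ∎

## IV. Technical lemmas

**Lemma IV.1.** *Let $X\sim N(0,\Gamma)$, let $K=-K$ be a Borel set, and let $F:K\to\mathbb R$ be odd and $\lambda$-Lipschitz. Then for $u>0$,*
$$
\mathbb P(X\in K,\ |F(X)|>u)\le2\exp\{-u^2/(2\lambda^2\rho(\Gamma))\}.
$$

*Proof.* Let $G$ be a $\lambda$-Lipschitz extension of $F$ to the whole space. The function $\{G(x)-G(-x)\}/2$ is another such extension. It is odd, so it has mean zero under $X$. Apply the Gaussian concentration inequality [18]. ∎

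**Lemma IV.2.** *For large $n$, each random inequality below holds with probability at least $1-n^{-3}$.*

*(i) Under BS, for a given $k\le n/\log n$,*
$$
\rho(T_{k+1}(I_X-f))\le C\sqrt{k\log n/n}.
$$

*(ii) Under BS, simultaneously for $0\le j\le n-\log n$,*
$$
|n\breve\gamma_j/(n-j)-\gamma_j|\le C\sqrt{\log n/(n-j)}.
$$

*(iii) Under LM$_\delta$, we have $\rho(\Gamma_k^{-1})\le Ck^{1/\delta}$ for all $k$, and*
$$
\max_{0\le j\le\sqrt n}|\breve\gamma_j-\gamma_j|\le Cn^{-\delta/4}\log n .
$$

*Proof.* By the Hanson–Wright inequality [19], for any real matrix $Q$, with probability at least $1-n^{-5}$,
$$
|X^\top QX-\mathbb EX^\top QX|\le C\big\{|\Gamma_n^{1/2}Q\Gamma_n^{1/2}|_F\sqrt{\log n}+\rho(\Gamma_n)\rho(Q)\log n\big\}. \tag{18}
$$

(i) The sum $n\sum_{|j|\le k}\breve\gamma_{|j|}e^{ij\omega}$ is a quadratic form with $|Q|_F^2\le3nk$ and $\rho(Q)\le3k$. Apply (18) on the grid and use (6). This bounds $\rho(\breve\Gamma_{k+1}-\mathbb E\breve\Gamma_{k+1})$ as required.

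The bias matrix is $-n^{-1}(|i-j|\gamma_{i-j})$. For each $m\le k$, split $\Gamma_{k+1}$ after index $m$ and keep the two off-diagonal blocks. These $k$ matrices have norm at most $\rho(\Gamma_{k+1})$ and sum to $(|i-j|\gamma_{i-j})$. The bias therefore has norm at most $Ck/n$.

(ii) The form $n\breve\gamma_j$ has mean $(n-j)\gamma_j$, with $|Q|_F^2\le n-j$ and $\rho(Q)\le1$. Apply (18) and a union bound.

(iii) For a unit vector $u\in\mathbb R^k$, we have $|\tilde u|^2\le k$ and $\int|\tilde u|^2=1$. For small $c$, the set $\{f<ck^{-1/\delta}\}$ has measure at most $1/(2k)$. Hence $u^\top\Gamma_ku\ge ck^{-1/\delta}/2$.

Hölder's inequality gives $\rho(\Gamma_n)\le Cn^{1/(1+\delta)}\le Cn^{1-\delta/2}$. For the form $n\breve\gamma_j$, we have $|\Gamma_n^{1/2}Q\Gamma_n^{1/2}|_F^2\le n\gamma_0\rho(\Gamma_n)$. Now use (18), a union bound, and $|\mathbb E\breve\gamma_j-\gamma_j|\le j\gamma_0/n$. ∎

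**Lemma IV.3.** *Fix $\eta\in(0,1)$. Let $(Y_t)$ be centered stationary Gaussian with variance $v>0$ and spectral density at most $v\log^2M$. Then, uniformly over such sequences,*
$$
\mathbb P\Big(\max_{t\le M}|Y_t|\le(1-\eta)\sqrt{2v\log M}\Big)\to0\qquad(M\to\infty).
$$

*Proof.* By Parseval's identity, the squared autocorrelations sum to at most $\log^2M$. So at most $\eta^{-2}\log^2M$ lags have correlation above $\eta$. Greedy selection gives at least $\eta^2M/\log^2M$ times with pairwise correlations at most $\eta$.

By Slepian's inequality [18], the maximum of $Y_t/\sqrt v$ over these times stochastically dominates $\sqrt\eta\,W_0+\sqrt{1-\eta}\max_tW_t$, where the $W_t$ are independent standard normal. This variable is $(\sqrt{1-\eta}+o_{\mathbb P}(1))\sqrt{2\log M}$, and $\sqrt{1-\eta}>1-\eta$. ∎

**Lemma IV.4.** *(i) If $\sigma^2>0$ and $q$ is a positive even trigonometric polynomial of degree at most $k$, then*
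$$
\log(\sigma_k^2/\sigma^2)\le\log\int fq-\int\log(fq).
$$

*(ii) Let $g$ be an even trigonometric polynomial of degree at most $m$ with $0<a\le g\le b$. Then $q=b^{-1}\sum_{i<r}(1-g/b)^i$ has degree at most $mr$, and $1-e^{-ra/b}\le gq\le1$.*

*Proof.* By the Fejér–Riesz theorem, $q=|P(e^{i\omega})|^2\exp\int\log q$ for a real polynomial $P$ of degree at most $k$ with $P(0)=1$. Since $\sigma_k^2\le\int|P|^2f$, part (i) follows from Kolmogorov's formula. Part (ii) follows from $gq=1-(1-g/b)^r$. ∎

**Lemma IV.5.** *Under SM, $\sum_{j>k^2}\gamma_j^2\le C(\Delta_k+e^{-ck})$ for large $k$.*

*Proof.* Let $\psi_\infty$ and $\psi_k$ be the prediction error filters based on the infinite past and on $k$ lags. Then $1/f=|\tilde\psi_\infty|^2/\sigma^2$, and $\psi_\infty$ is absolutely summable by the Wiener–Lévy theorem. Also
$$
\Delta_k=\int|\tilde\psi_\infty-\tilde\psi_k|^2f\ge c\sum_{j>k}\psi_{\infty,j}^2 .
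$$
Let $g=\sigma^{-2}|\sum_{j\le k}\psi_{\infty,j}e^{ij\omega}|^2$. Then $g\to1/f$ uniformly and $\|g-1/f\|_2^2\le C\Delta_k$. For large $k$, $g$ lies between fixed positive constants, so $\|f-1/g\|_2^2\le C\Delta_k$.

By Lemma IV.4(ii) with $r=k$, the function $1/g$ is uniformly within $Ce^{-ck}$ of a trigonometric polynomial of degree at most $k^2$. Parseval's identity completes the proof. ∎
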